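\documentclass[reqno]{amsproc}

\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\VD}{\ensuremath{(\mathrm{VD})}}
\newcommand{\PI}{\ensuremath{\mathrm{PI}(\Psi)}}
\newcommand{\CAP}{\ensuremath{\mathrm{cap}(\Psi)_{\le}}}
\newcommand{\FVG}{\ensuremath{\mathrm{FVG}(\Psi)}}

\begin{document}

\title[Connectivity of annuli]{A short proof of the connectivity of annuli under fast volume growth}
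\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaschek and Murugan proved that volume doubling, a Poincar\'e inequality, an upper bound on capacity and fast volume growth force every annulus of a metric measure Dirichlet space to be path connected inside a comparable annulus. We give a short, self-contained proof. The curves are obtained from the Poincar\'e inequality and the precompactness of balls, so that no bound on the length of chains, maximal function estimate or partition of unity is needed.
\end{abstract}

\maketitle

\section*{Contents}
1. Introduction

2. Chain connectivity of balls

3. From chains to curves

4. An application

References

\section{Introduction}
This note concerns the way in which analytic estimates for a Dirichlet form restrict the topology of the underlying space. The question is whether two points at distance about $r$ from a point $x$ can be joined by a curve that stays at distance about $r$ from $x$. Grigor'yan and Saloff-Coste \cite{GS1,GS2} used this property to study heat kernels and the stability of Harnack inequalities. Jaschek and Murugan \cite[Theorem 1.6]{JM} derived it from volume doubling, a Poincar\'e inequality, a capacity estimate and a lower bound on the growth of volume. Our purpose is to simplify the proof of their theorem.

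The hypotheses come from diffusions on fractals. In typical examples a ball of radius $r$ has volume of order $r^{d_f}$, and the diffusion leaves it after a time of order $r^\beta$. The growth condition then reads $d_f\ge\beta$. The other three hypotheses are those of the resistance conjecture, recently proved by Eriksson-Bique \cite{Eri}. Connectivity of annuli also continues to serve as an assumption in nonlinear potential theory \cite{Yan}.

Let us describe the earlier work closest to ours. For Poincar\'e inequalities formulated with upper gradients, connectivity results of this kind are due to Heinonen and Koskela \cite{HeKo}, Haj\l asz and Koskela \cite{HaKo}, and Korte \cite{Kor}. For Dirichlet forms, Murugan \cite[Lemma 2.2]{Mur} showed that the Poincar\'e inequality yields chains with arbitrarily small steps. Localized versions appear in \cite[Proposition 2.3]{JM} and \cite[Section 4]{CM}. The only proof of the theorem in its full generality that we know is the one in \cite{JM}. There, chains are first found in balls and then in annuli. To convert them into curves, the number of steps in a chain is bounded \cite[Theorem 3.1]{JM}. This bound uses a partition of unity with controlled energy and a pointwise estimate by maximal functions of energy measures, both from \cite{Mur}. We show that this part of the argument can be removed altogether.

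\subsection{Main result}
The setting is that of \cite{JM}. A \emph{metric measure Dirichlet space} (\emph{MMD space}) $(X,d,m,\E,\F)$ consists of a complete, locally compact, separable metric space $(X,d)$, a Radon measure $m$ of full support, and a strongly local regular symmetric Dirichlet form $(\E,\F)$ on $L^2(X,m)$; see \cite{FOT}. Strong locality means that $\E(f,g)=0$ whenever $f,g\in\F$ have compact supports and $f$ is constant on a neighborhood of the support of $g$. Identities between elements of $\F$ are understood $m$-almost everywhere. We write $B(x,r)$ for open balls, and $\Gamma(f,f)$ for the energy measure of $f\in\F$, normalized so that $\Gamma(f,f)(X)=\E(f,f)$.

Apart from the definitions, we use two textbook facts. The first is that $f\vee g$ and $f\wedge a$ lie in $\F$ for $f,g\in\F$ and $a>0$ \cite[Theorem 1.4.2]{FOT}. The second is the locality of energy measures \cite[Corollary 3.2.1]{FOT}: for bounded $f,g\in\F$ and open $V\subset X$,
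\begin{equation}\label{e:local}
f-g \text{ is constant on } V \quad\Longrightarrow\quad \Gamma(f,f)(V)=\Gamma(g,g)(V).
\end{equation}

\begin{definition}[Path connected]
A \emph{curve} in $W\subset X$ is a continuous map $[0,1]\to W$. A subset of $W$ is \emph{path connected in $W$} if any two of its points are the endpoints of a curve in $W$.
\end{definition}

Let $\Psi$ be an increasing homeomorphism of $(0,\infty)$ for which there are $C_\Psi>1$ and $0<\beta_1<\beta_2$ with
\begin{equation}\label{e:reg}
C_\Psi^{-1}(R/r)^{\beta_1}\le \Psi(R)/\Psi(r)\le C_\Psi (R/r)^{\beta_2},\qquad 0<r\le R.
\end{equation}

\begin{definition}[The hypotheses]
Each condition below is required at every $x\in X$, with constants $C_D,C_P,A\ge1$, $C_1,A_1>1$ and $C_F>0$ that do not depend on $x$.
\begin{enumerate}[(a)]
\item \emph{Volume doubling} \VD: $m(B(x,2r))\le C_D\,m(B(x,r))$ for $r>0$.
\item \emph{Poincar\'e inequality} \PI: for $r>0$ and $f\in\F$, with $\overline f$ the mean of $f$ on $B(x,r)$,
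\[
\int_{B(x,r)}(f-\overline f)^2\,dm\le C_P\Psi(r)\,\Gamma(f,f)(B(x,Ar)).
\]
\item \emph{Capacity estimate} \CAP: for $0<r<\diam(X)/A_1$,
\[
\operatorname{Cap}\bigl(B(x,r),B(x,A_1r)^c\bigr)\le C_1\frac{m(B(x,r))}{\Psi(r)}.
\]
Here $\operatorname{Cap}(U,V)$ is the infimum of $\E(f,f)$ over those $f\in\F$ that equal $1$ near $\overline U$ and $0$ near $\overline V$.
\item \emph{Fast volume growth} \FVG: for $0<r\le R<\diam(X)$,
\[
\frac{m(B(x,r))}{\Psi(r)}\le C_F\frac{m(B(x,R))}{\Psi(R)}.
\]
\end{enumerate}
\end{definition}

Under \VD, a ball contains only finitely many disjoint balls of any given radius. Balls are therefore totally bounded, and hence precompact since $X$ is complete.

\begin{theorem}[Jaschek and Murugan]\label{t:main}
Suppose that an MMD space satisfies \VD, \PI, \CAP\ and \FVG, with $\Psi$ as in \eqref{e:reg}. Then for some $C_0\ge2$, every annulus $B(x,2r)\setminus B(x,r)$, with $x\in X$ and $r>0$, is path connected in $B(x,C_0r)\setminus B(x,r/C_0)$.
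\end{theorem}

\begin{remark}
\begin{enumerate}
\item The proof gives an explicit $C_0$ in terms of the constants in the hypotheses. It treats all radii at once, including those comparable to the diameter of a bounded space.
\item In \cite{JM} the Poincar\'e inequality is assumed for all functions locally in $\F$. We need it only on $\F$.
\item The bound on the length of chains in \cite[Theorem 3.1]{JM} is of independent interest. We neither use it nor reprove it.
\end{enumerate}
\end{remark}

The simplification comes from the following observation. If a chain is refined repeatedly, then convergence to a curve depends only on each refinement staying close to the step that it replaces. The number of new points is irrelevant. Chain connectivity of balls therefore gives curves at once (Proposition \ref{p:curve}). We can then work directly with path components of an annulus, and a single lemma (Lemma \ref{l:sep}) covers both uses of the Poincar\'e inequality.

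The ingredients have precedents. Refinement without control of length is the idea of the classical Mazurkiewicz--Moore--Menger theorem on arcs in complete, locally connected spaces \cite[\S 50]{Kur}. We carry it out with step functions, as in \cite[Corollary 3.4]{JM}. The test function in Lemma \ref{l:sep} is adapted from \cite[Proposition 2.6]{JM}. The averaged cutoff function in the final argument is the usual logarithmic one, which also underlies \cite[Lemma 2.5]{JM}.

\section{Chain connectivity of balls}
The next lemma says that an open set which cuts a ball into two large pieces cannot have a cutoff function of small energy. We use the convention $\dist(S,\emptyset)=\infty$.

\begin{lemma}[Separation]\label{l:sep}
Consider an MMD space with precompact balls that satisfies \PI. Let $O\subset X$ be open, possibly empty, and suppose that
\[
B(x,Ar)\setminus O=S_0\cup S_1,\qquad \dist(S_0,S_1)>0.
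\]
Let $E_i\subset S_i\cap B(x,r)$, $i=0,1$, be Borel sets. If $h\in\F$ equals $1$ on $O$ and $0$ on $E_0$, then
\[
\min\{m(E_0),m(E_1)\}\le 4C_P\Psi(r)\,\E(h,h).
\]
\end{lemma}

\begin{proof}
By the Markov property we may assume $0\le h\le1$. The closures of $S_0$ and $S_1$ are disjoint compact sets. By Urysohn's lemma and regularity, there is a continuous $u\in\F$ such that
\[
S_0\subset V_0:=\{u<1\},\qquad S_1\subset V_1:=\{u>2\}.
\]
The function $\phi=(u\wedge2)-(u\wedge1)\in\F$ takes values in $[0,1]$ and equals $i$ on $V_i$. Hence $g=\phi\vee h\in\F$ equals $1$ on $O\cup V_1$ and equals $h$ on $V_0$. These two open sets cover $B(x,Ar)$, so \eqref{e:local} gives
\[
\Gamma(g,g)(B(x,Ar))\le\Gamma(g,g)(O\cup V_1)+\Gamma(g,g)(V_0)=\Gamma(h,h)(V_0)\le\E(h,h).
\]
Now $g=i$ on $E_i$, and the mean $\overline g$ is at distance at least $1/2$ from one of $0$ and $1$. Thus $\int_{B(x,r)}(g-\overline g)^2\,dm\ge\frac14\min\{m(E_0),m(E_1)\}$, and \PI\ completes the proof.
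\end{proof}

\begin{definition}[$\epsilon$-chain]
An \emph{$\epsilon$-chain} in $W$ from $x$ to $y$ is a sequence $x=p_0,\dots,p_N=y$ of points of $W$, with $N\ge1$ and $d(p_i,p_{i+1})<\epsilon$ for each $i<N$. Points may be repeated.
\end{definition}

Taking $h=0$ in Lemma \ref{l:sep} recovers \cite[Proposition 2.3]{JM}.

\begin{corollary}\label{c:chain}
Consider an MMD space with precompact balls that satisfies \PI. If $y\in B(x,r)$ and $\epsilon>0$, then there is an $\epsilon$-chain in $B(x,Ar)$ from $x$ to $y$.
\end{corollary}

\begin{proof}
Let $S_1$ be the set of points reached from $x$ by $\epsilon$-chains in $B(x,Ar)$, and let $S_0=B(x,Ar)\setminus S_1$. Then $\dist(S_0,S_1)\ge\epsilon$, so both sets $E_i=S_i\cap B(x,r)$ are open. By Lemma \ref{l:sep} with $O=\emptyset$ and $h=0$, one of them has measure zero, and is thus empty. Since $x\in E_1$, we get $E_0=\emptyset$.
\end{proof}

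\section{From chains to curves}

\begin{proposition}\label{p:curve}
In an MMD space with precompact balls that satisfies \PI, every ball $B(x,r)$ is path connected in $B(x,2Ar)$.
\end{proposition}

\begin{proof}
It suffices to join $x$ to a given $y\in B(x,r)$. Call $\sigma:[0,1]\to X$ an \emph{$\epsilon$-staircase} if there are times $0=t_0<\dots<t_N=1$ such that $\sigma$ is constant on each $[t_i,t_{i+1})$ and $\sigma(t_0),\dots,\sigma(t_N)$ is an $\epsilon$-chain from $x$ to $y$.

Put $\epsilon_n=2^{-n}r$. Let $\sigma_0$ be the $\epsilon_0$-staircase given by the chain $x,y$. Given an $\epsilon_n$-staircase $\sigma_n$ with times $t_i$, Corollary \ref{c:chain} provides for each $i$ an $\epsilon_{n+1}$-chain $p_0,\dots,p_M$ in $B(\sigma_n(t_i),A\epsilon_n)$ from $\sigma_n(t_i)$ to $\sigma_n(t_{i+1})$. Divide $[t_i,t_{i+1})$ into $M$ half-open intervals, and assign to them the values $p_0,\dots,p_{M-1}$ in order. Together with the value $y$ at time $1$, this defines an $\epsilon_{n+1}$-staircase $\sigma_{n+1}$ such that $d(\sigma_n(t),\sigma_{n+1}(t))<A\epsilon_n$ for all $t$.

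By completeness, $\sigma_n$ converges to a map $\gamma$ with $\gamma(0)=x$, $\gamma(1)=y$ and
\[
d(\sigma_n(t),\gamma(t))<2A\epsilon_n,\qquad t\in[0,1],\ n\ge0.
\]
The case $n=0$ shows that $\gamma$ takes values in $B(x,2Ar)$. If $|s-t|$ is smaller than every gap between the times of $\sigma_n$, then $d(\sigma_n(s),\sigma_n(t))<\epsilon_n$, and so $d(\gamma(s),\gamma(t))<(4A+1)\epsilon_n$. Hence $\gamma$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $y,z\in B(x,2r)\setminus B(x,r)$. In particular $r\le\diam(X)$. Fix an integer $k\ge1$, put $r_j=A_1^{-j}r/2$ for $0\le j\le k$, and consider the annuli
\[
S=B(x,3Ar)\setminus B(x,r_k)\quad\subset\quad W=B(x,4Ar)\setminus B(x,r_k/2).
\]
Suppose that no curve in $W$ joins $y$ to $z$. We shall bound $k$ in terms of the constants in the hypotheses.

Let $S_1$ consist of the points of $S$ that can be joined to $y$ by a curve in $W$, and let $S_0=S\setminus S_1$, so that $y\in S_1$ and $z\in S_0$. For $p\in S$ we have $B(p,r_k/2)\subset W$, so $B(p,r_k/(4A))$ is path connected in $W$ by Proposition \ref{p:curve}. Consequently
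\[
\dist(S_0,S_1)\ge r_k/(4A)>0.
\]
The balls $B(y,r/2)$ and $B(z,r/2)$ lie in $B(x,3r)\setminus B(x,r/2)\subset S$, so the same proposition gives
\[
E_1:=B(y,r/(4A))\subset S_1,\qquad E_0:=B(z,r/(4A))\subset S_0.
\]

Next we construct a cutoff function. For $1\le j\le k$ we have $r_j<\diam(X)/A_1$ and $r_j\le r/2<\diam(X)$. By \CAP\ and \FVG, there is $h_j\in\F$, equal to $1$ on $B(x,r_j)$ and with compact support in $B(x,r_{j-1})$, such that
\[
\E(h_j,h_j)\le 2C_1\frac{m(B(x,r_j))}{\Psi(r_j)}\le 2C_1C_F\frac{m(B(x,r/2))}{\Psi(r/2)}.
\]
If $i<j$, then $h_i=1$ near the support of $h_j$, so $\E(h_i,h_j)=0$ by strong locality. The average $h=(h_1+\dots+h_k)/k$ therefore satisfies
\[
\E(h,h)\le\frac{2C_1C_F}{k}\,\frac{m(B(x,r/2))}{\Psi(r/2)}.
\]
It equals $1$ on $B(x,r_k)$ and vanishes outside $B(x,r/2)$, in particular on $E_0$.

Apply Lemma \ref{l:sep} to the ball $B(x,3r)$ with $O=B(x,r_k)$. This yields
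\[
\min\{m(E_0),m(E_1)\}\le\frac{8C_PC_1C_F}{k}\,\frac{\Psi(3r)}{\Psi(r/2)}\,m(B(x,r/2)).
\]
Since $B(x,r/2)\subset B(y,3r)\cap B(z,3r)$, condition \VD\ gives $m(B(x,r/2))\le C_D^{\ell}\,m(E_i)$ for $i=0,1$, where $\ell=\lceil\log_2(12A)\rceil$. By \eqref{e:reg} we conclude that
\[
k\le K:=8\cdot6^{\beta_2}\,C_\Psi C_PC_1C_FC_D^{\ell}.
\]
Thus for $k=\lfloor K\rfloor+1$ some curve in $W$ joins $y$ to $z$, and the theorem holds with $C_0=4\max\{A,A_1^{k}\}$.
\end{proof}

\section{An application}
The condition of Grigor'yan and Saloff-Coste \cite{GS1,GS2} involves only one base point.

\begin{definition}[Relatively connected annuli]
The space $(X,d)$ satisfies (RCA) at $o\in X$ if, for some $L>1$ and all $r>L$, the sphere $\{y:d(o,y)=r\}$ is path connected in $B(o,Lr)\setminus B(o,r/L)$.
\end{definition}

To verify it, the capacity and growth conditions need to be checked only at that point.

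\begin{corollary}
Suppose that an MMD space satisfies \VD\ and \PI, with $\Psi$ as in \eqref{e:reg}. If the inequalities in \CAP\ and \FVG\ hold for $x=o$, then \textup{(RCA)} holds at $o$.
\end{corollary}

\begin{proof}
The proof of Theorem \ref{t:main} uses \CAP\ and \FVG\ only at the center of the annulus, since Proposition \ref{p:curve} requires neither. Its conclusion therefore holds for $x=o$, and the sphere of radius $r$ is contained in $B(o,2r)\setminus B(o,r)$.
\end{proof}

\end{document}
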